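# A direct proof of the K-functional formula for Lorentz spaces of type S

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gogatishvili, Neves, Pick and Turčinová computed the $K$-functional of a couple of weighted Lorentz spaces defined by the oscillation $f^{**}-f^*$. We give a short, self-contained proof for all exponents $0<p_0,p_1<\infty$, under fewer hypotheses. The upper bound comes from one truncation. The lower bound comes from one geometric series and Chebyshev's inequality.

## 1. Introduction

Let $(\mathcal R,\mu)$ be a $\sigma$-finite measure space. Write $f^*$ for the non-increasing rearrangement of $f$, and $f^{**}(s)=\frac1s\int_0^sf^*$. Let $\mathcal A$ be the linear space of measurable functions $f$ such that $f^*$ is integrable near $0$ and $f^*(\infty)=0$.

For $i=0,1$, fix $p_i\in(0,\infty)$ and a measurable weight $w_i\ge0$ on $(0,\infty)$. The class $S_i=S^{p_i}(w_i)$ consists of the $f\in\mathcal A$ for which
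$$
\|f\|_{S_i}=\Big(\int_0^\infty (f^{**}-f^*)^{p_i}w_i\Big)^{1/p_i}<\infty .
$$
In general it is neither a linear space nor a lattice. Put
$$
K(f,\lambda;S_0,S_1)=\inf\{\|g\|_{S_0}+\lambda\|h\|_{S_1}:\ f=g+h,\ g\in S_0,\ h\in S_1\},
$$
with $\inf\emptyset=\infty$, and
$$
\psi_i(t)=\Big(\int_t^\infty s^{-p_i}w_i(s)\,ds\Big)^{1/p_i},\qquad \theta=\frac{\psi_0}{\psi_1}.
$$

**Theorem 1.** *Let $0<\psi_i<\infty$ for $i=0,1$. Suppose that there are constants $B,L,A,\varepsilon>0$ such that*
$$
\int_0^t w_0\le B\,\big(t\psi_0(t)\big)^{p_0}\qquad(t>0),\tag{H1}
$$
$$
\psi_1(t)\le L\,\psi_1(2t)\qquad(t>0),\tag{H2}
$$
$$
\theta(s)\psi_0(s)^\varepsilon\le A\,\theta(t)\psi_0(t)^\varepsilon\qquad(0<s<t).\tag{H3}
$$
*Then, for all $f\in\mathcal A$ (in particular, for all $f\in S_0+S_1$) and all $t>0$,*
$$
K(f,\theta(t);S_0,S_1)\approx
\Big(\int_0^t(f^{**}-f^*)^{p_0}w_0\Big)^{1/p_0}
+\theta(t)\Big(\int_t^\infty(f^{**}-f^*)^{p_1}w_1\Big)^{1/p_1}.\tag{1}
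$$
*The inequality $\lesssim$ requires none of (H1)–(H3).*

Throughout, implied constants depend only on $p_0,p_1,B,L,A,\varepsilon$.

### Previous results

The classes $S^p(w)$ were introduced by Carro, Gogatishvili, Martín and Pick [4]. Gogatishvili, Pick and Schneider [6] computed the $K$-functional between a rearrangement-invariant Banach space and an oscillation class built on it, under restrictions on the Boyd indices.

Formula (1) is the main result of Gogatishvili, Neves, Pick and Turčinová [5, Theorem 1.3]. They assume (H1), which is the condition $w_0\in\mathrm{RB}_{p_0}$, together with (H2) and (H3). They also assume that $\psi_0(t)\lesssim\psi_0(2t)$ and that $\psi_0(0+)=\psi_1(0+)=\infty$. The requirement $0<\psi_i<\infty$ is implicit in their use of $\theta(t)$ as a parameter. Theirs is the only proof of (1) that I know. The later paper of Martín [9] concerns normability and optimal Banach spaces containing oscillation classes.

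The proof in [5] has three stages.

1. The problem is transferred to a couple of Lorentz spaces of type $\Lambda$ by an involution $T$. This uses Ryff's theorem, the $K$-functional on the cone of decreasing functions, a decomposition lemma for that cone, and an embedding theorem for $\Lambda$-spaces. It also uses the identity $S^{p_0}(w_0)=\Gamma^{p_0}(w_0)$, which is obtained from duality results for $p_0\ge1$ and from further weighted inequalities for $p_0<1$.
2. A $K$-functional formula is proved for abstract rearrangement-invariant quasi-Banach spaces.
3. Four lemmas verify the hypotheses of that formula for $\Lambda$-spaces and convert its conclusion into integrals.

### What is new

We work with $f$ itself, so the transfer, the abstract theorem and the outside results just listed are not needed. Two observations replace them.

- Truncating $f$ at height $f^*(t)$ already gives the upper bound.
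- The non-decreasing function $s(f^{**}(s)-f^*(s))$ of a sum $f=g+h$ is dominated by a series of dilates of the corresponding functions of $g$ and $h$. Under (H1) the norms of the terms decay geometrically, for every $p_0>0$ at once.

The proof also shows that the additional assumptions in [5] are superfluous. It is contained entirely in Section 2. Section 3 is a supplement: it recovers the transfer theorem [5, Theorem 1.1] and shows that (H2) cannot be dropped.

Two elementary ideas are retained from [5] and proved here. They are the pointwise inequality (6) and the estimate of the mixed terms in §2.4, which follows the pattern of Holmstedt [7]. Truncation is the classical way to estimate $K$-functionals [3]. For the comparison of $g^*(s)-g^*(2s)$ with the oscillation, see [2]. Inequality (8) is a form of the self-improvement of $B_p$ weights due to Ariño and Muckenhoupt [1].

## 2. Proof of Theorem 1

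### 2.1. Notation

We use three textbook properties of rearrangements (see [3, Chapter 2]):
$$
(g+h)^{**}\le g^{**}+h^{**},\qquad (g+h)^*(2s)\le g^*(s)+h^*(s),\qquad (\phi(|f|))^*=\phi(f^*),\tag{2}
$$
where $\phi$ is continuous and non-decreasing with $\phi(0)=0$.

For $f\in\mathcal A$ put
$$
O_f(s)=s\big(f^{**}(s)-f^*(s)\big)=\int_0^s\big(f^*(u)-f^*(s)\big)\,du .
$$
This function is non-negative and non-decreasing. Let $d\nu_i=s^{-p_i}w_i(s)\,ds$, and let $\|\cdot\|_i$ be the quasinorm of $L^{p_i}(\nu_i)$. Then
$$
\|f\|_{S_i}=\|O_f\|_i,\qquad \psi_i(t)=\|\chi_{(t,\infty)}\|_i .
$$
The right side of (1) is $J_t(O_f)$, where
$$
J_t(U)=\|U\chi_{(0,t)}\|_0+\theta(t)\,\|U\chi_{(t,\infty)}\|_1 .
$$

Every non-decreasing $U:(0,\infty)\to[0,\infty]$ satisfies Chebyshev's inequality
$$
U(s)\psi_i(s)\le\|U\chi_{(s,\infty)}\|_i\le \|U\|_i.\tag{3}
$$
Moreover, for $a,C\ge1$,
$$
\psi_i(t/a)\le C\psi_i(t)\ \text{ for all }t>0\quad\Longrightarrow\quad\|U(a\,\cdot)\|_i\le C\|U\|_i.\tag{4}
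$$
Indeed, each non-empty level set $\{U>y\}$ is a half-line. Hence $\nu_i\{U(a\,\cdot)>y\}\le C^{p_i}\nu_i\{U>y\}$, and we integrate against $p_iy^{p_i-1}\,dy$.

### 2.2. The upper bound

Let $c=f^*(t)$, $g=(|f|-c)_+\operatorname{sgn}f$ and $h=f-g$. By (2), $g^*=(f^*-c)_+$ and $h^*=\min(f^*,c)$. Thus $g^*+h^*=f^*$, and so $O_g+O_h=O_f$.

Since $h^*$ is constant on $(0,t]$, we have $O_h=0$ there. Since $g^*=0$ on $[t,\infty)$, the function $O_g$ is constant there, with value $O_g(t)=O_f(t)$. Therefore
$$
\|g\|_{S_0}\lesssim\|O_f\chi_{(0,t)}\|_0+O_f(t)\psi_0(t),\qquad \|h\|_{S_1}\le\|O_f\chi_{(t,\infty)}\|_1 .
$$
By (3),
$$
O_f(t)\psi_0(t)=\theta(t)\,O_f(t)\psi_1(t)\le\theta(t)\,\|O_f\chi_{(t,\infty)}\|_1 .
$$
Hence $K(f,\theta(t);S_0,S_1)\lesssim J_t(O_f)$.

### 2.3. A substitute for subadditivity

**Lemma 2.** *Assume (H1) and (H2). If $f=g+h$ with $g\in S_0$ and $h\in S_1$, then there are non-decreasing functions $U_0,U_1\ge0$ such that*
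$$
O_f\le U_0+U_1,\qquad \|U_0\|_0\lesssim\|g\|_{S_0},\qquad\|U_1\|_1\lesssim\|h\|_{S_1}.\tag{5}
$$

*Proof.* By (2), $f^{**}\le g^{**}+h^{**}$ and $f^*(s)\ge h^*(2s)-g^*(s)$. So
$$
\begin{aligned}
O_f(s)&\le sg^{**}(s)+sg^*(s)+\int_0^s\big(h^*(u)-h^*(2s)\big)\,du\\
&\le O_g(s)+2sg^*(s)+O_h(2s).
\end{aligned}\tag{6}
$$
The definition of $O_g$ gives $g^*(s)-g^*(2s)\le O_g(2s)/s$. Summing this over $s,2s,4s,\dots$ and using $g^*(\infty)=0$, we get $sg^*(s)\le\sum_{k\ge1}2^{1-k}O_g(2^ks)$. Hence $O_f\le U_0+U_1$ with the non-decreasing functions
$$
U_0(s)=4\sum_{k=0}^\infty2^{-k}O_g(2^ks),\qquad U_1(s)=O_h(2s).\tag{7}
$$
The bound for $U_1$ follows from (H2) and (4).

To bound $U_0$, write $p=p_0$ and
$$
\Phi(t)=\int_0^\infty\min(s,t)^p\,d\nu_0(s)=\int_0^tw_0+\big(t\psi_0(t)\big)^p .
$$
By (H1), the first term on the right is at most $B$ times the second. Splitting the integral for $\Phi(t/2)$ at $s=t$, we therefore get
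$$
\Phi(t/2)\le\int_0^tw_0+2^{-p}\big(t\psi_0(t)\big)^p\le\rho^p\,\Phi(t),
\qquad \rho:=\Big(\frac{B+2^{-p}}{B+1}\Big)^{1/p}<1 .
$$
Iterate this and use $(t\psi_0(t))^p\le\Phi(t)\le(B+1)(t\psi_0(t))^p$ to obtain
$$
\psi_0(2^{-k}t)\le(B+1)^{1/p}(2\rho)^k\,\psi_0(t)\qquad(k\ge0,\ t>0).\tag{8}
$$
By (4), the $k$-th term of $U_0$ has quasinorm $\lesssim\rho^k\|O_g\|_0$. With $r=\min(1,p)$, the functional $\|\cdot\|_0^r$ is countably subadditive. Hence
$$
\|U_0\|_0^r\lesssim\sum_{k\ge0}\rho^{kr}\|O_g\|_0^r\lesssim\|g\|_{S_0}^r.\qquad\square
$$

### 2.4. The lower bound

Fix $t$ and put $x_i(s)=\psi_i(s)/\psi_i(t)$. Since $\theta\psi_0^\varepsilon=\psi_0^{1+\varepsilon}/\psi_1$, hypothesis (H3) gives
$$
x_1^{-1}\lesssim x_0^{-(1+\varepsilon)}\ \text{ on }(0,t),\qquad
x_0^{-1}\lesssim x_1^{-1/(1+\varepsilon)}\ \text{ on }(t,\infty).
$$
The function $y=x_i(s)^{p_i}$ is non-increasing and locally absolutely continuous, and $d\nu_i=-\psi_i(t)^{p_i}\,dy$. Substituting, we find
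$$
\Big\|\frac{\chi_{(0,t)}}{\psi_1}\Big\|_0^{p_0}\lesssim\theta(t)^{p_0}\int_1^\infty\frac{dy}{y^{1+\varepsilon}},
\qquad
\Big\|\frac{\chi_{(t,\infty)}}{\psi_0}\Big\|_1^{p_1}\lesssim\theta(t)^{-p_1}\int_0^1\frac{dy}{y^{1/(1+\varepsilon)}}.\tag{9}
$$
Both integrals converge.

Let $f=g+h$ with $g\in S_0$ and $h\in S_1$, and take $U_0,U_1$ from Lemma 2. By (3), $U_i\le\|U_i\|_i/\psi_i$ pointwise. So (9) gives
$$
\theta(t)\|U_0\chi_{(t,\infty)}\|_1\lesssim\|U_0\|_0,\qquad
\|U_1\chi_{(0,t)}\|_0\lesssim\theta(t)\|U_1\|_1 .
$$
Together with (5), this yields
$$
J_t(O_f)\lesssim J_t(U_0)+J_t(U_1)\lesssim\|U_0\|_0+\theta(t)\|U_1\|_1\lesssim\|g\|_{S_0}+\theta(t)\|h\|_{S_1}.
$$
Taking the infimum over all decompositions completes the proof of Theorem 1. $\square$

## 3. Supplements

### 3.1. The transfer theorem

We did not use [5, Theorem 1.1], but it too follows quickly from Lemma 2. Put $\widetilde w_i(s)=s^{p_i-2}w_i(1/s)$ and $Tf^*(s)=O_f(1/s)$. Let $\Lambda_i=\Lambda^{p_i}(\widetilde w_i)$ be the class of functions $u$ on $(0,\infty)$ for which
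$$
\|u\|_{\Lambda_i}=\Big(\int_0^\infty(u^*)^{p_i}\widetilde w_i\Big)^{1/p_i}=\|u^*(1/\cdot)\|_i<\infty .
$$

**Theorem 3.** *Assume only (H1) and (H2). Then, for all $f\in\mathcal A$ and $\lambda>0$,*
$$
K(f,\lambda;S_0,S_1)\approx K(Tf^*,\lambda;\Lambda_0,\Lambda_1).
$$

*Proof.* Denote the two sides by $K_S$ and $K_\Lambda$. We compare both with
$$
M=\inf\{\|U_0\|_0+\lambda\|U_1\|_1:\ O_f\le U_0+U_1,\ U_i\ge0\text{ non-decreasing}\}.
$$
Lemma 2, whose proof does not use $0<\psi_i<\infty$, gives $M\lesssim K_S$.

*Proof of $K_S\le2M$.* We distribute the levels of $f$ between the two spaces, as in the classical formula for a sum of Lorentz spaces [8, Chapter II]. Let $U_0,U_1$ be admissible for $M$, and put $m(y)=\mu\{|f|>y\}$. Split $(0,\|f\|_\infty)$ into the set $E_0$ where $U_0(m(y))\ge U_1(m(y))$ and its complement $E_1$. Define
$$
\phi_i(a)=|E_i\cap(0,a)|,\qquad f_i=\phi_i(|f|)\operatorname{sgn}f .
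$$
Then $f_i\in\mathcal A$ and $f=f_0+f_1$. By (2) and Fubini's theorem,
$$
O_f(s)=\int_{f^*(s)}^\infty m,\qquad O_{f_i}(s)=\int_{E_i\cap(f^*(s),\infty)}m .
$$
If $y\in E_i\cap(f^*(s),\infty)$, then $0<m(y)\le s$ and $f^*(m(y))\le y$. Hence
$$
\int_y^\infty m\le O_f(m(y))\le2U_i(m(y))\le2U_i(s).
$$
Letting $y$ tend to the infimum of that set gives $O_{f_i}(s)\le2U_i(s)$. This is trivially true if the set is empty. Thus $K_S\le2M$.

*Proof of $K_\Lambda\le M$.* Given admissible $U_0,U_1$, put $u_0=\min(Tf^*,U_0(1/\cdot))$ and $u_1=Tf^*-u_0$. Then $0\le u_i\le U_i(1/\cdot)$, and the majorant is non-increasing. So $\|u_i\|_{\Lambda_i}\le\|U_i\|_i$.

*Proof of $M\lesssim K_\Lambda$.* Let $Tf^*=u_0+u_1$. Since $Tf^*$ is non-increasing, (2) gives
$$
Tf^*(s)\le(Tf^*)^*(s/2)\le u_0^*(s/4)+u_1^*(s/4).
$$
So the functions $U_i(s)=u_i^*(1/(4s))$ are admissible. By (4), (8) and (H2), they satisfy $\|U_i\|_i\lesssim\|u_i\|_{\Lambda_i}$. $\square$

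### 3.2. The hypotheses

The doubling condition on $\psi_0$ assumed in [5] follows from (H1), by (8) with $k=1$.

Removing the condition $\psi_i(0+)=\infty$ admits new weights. For example, take $p_0=p_1=2$, $w_0=\chi_{(1,\infty)}$ and $w_1(s)=2s^{-1}\chi_{(1,\infty)}(s)$. Then $\psi_0(t)=\max(1,t)^{-1/2}$ and $\psi_1=\psi_0^2$ are bounded, and (H1)–(H3) hold with $\varepsilon=1$.

Finally, under (H1), condition (H2) is necessary for (1) to hold on $(0,\infty)$ with Lebesgue measure. A set $E$ of measure $a$ has $O_{\chi_E}=a\chi_{[a,\infty)}$, and so $\|\chi_E\|_{S_i}=a\psi_i(a)$. Let $\delta=2^{-k}$ and apply the lower bound in (1) to
$$
\chi_{(0,t)}=-\chi_{[t,(1+\delta)t)}+\chi_{(0,(1+\delta)t)} .
$$
The right side of (1) equals $t\psi_0(t)$. Dividing by this and using (8), we get
$$
1\le C\Big(\rho^k+\frac{\psi_1((1+\delta)t)}{\psi_1(t)}\Big),
$$
with $C$ independent of $k$ and $t$. Fix $k$ with $C\rho^k\le\frac12$. Then $\psi_1(t)\le2C\psi_1((1+\delta)t)$ for all $t$, and finitely many iterations give (H2).
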